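\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\di}{{\rm d}}
\newcommand{\tth}{\mathtt h}
\newcommand{\tc}{\mathtt c}
\newcommand{\tV}{\mathtt V}
\newcommand{\tN}{\mathtt N}
\newcommand{\ta}{\mathtt a}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
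\newcommand{\dv}{\vec\sigma\cdot\Omega_{\vec\jmath}}

\begin{document}
\title{\bf Adiabatic invariants for gravity-capillary water waves\\ with constant vorticity:\\ an explicit lifespan in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We consider space periodic solutions of the 1D gravity-capillary water waves equations with constant vorticity. We prove that a datum of size $\e\le s^{-100s}$ in the Sobolev space of large index $s$ generates a solution which has size at most $2\e$, in the same space, up to the time $\e^{-\theta\sqrt s}$. Gravity, depth and vorticity are arbitrary. The surface tension has to avoid a set of Hausdorff dimension zero, and $\theta=1/14$ for almost every surface tension. Thus $O(N^2)$ derivatives suffice for a lifespan $\e^{-N}$. The proof replaces the paradifferential normal form by one adiabatic invariant for each high Fourier mode, obtained by pairing the solution with a WKB solution of the linearized equations. These invariants require no non-resonance condition, and they are preserved up to times $\e^{-cs}$.

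\tableofcontents

\section{Introduction and main results}

Space periodic water waves do not disperse, and the time for which a small wave is known to survive is decided by the resonances among its Fourier modes. For non-resonant parameters, normal form theory shows that this time exceeds any given power of the inverse amplitude, provided the wave is smooth enough. This paper determines a sufficient amount of smoothness.

We consider a two-dimensional perfect fluid with constant vorticity $\gamma\in\R$, in the region $\{-\tth<y<\eta(t,x)\}$, where $x\in\T:=\R/2\pi\Z$ and $\tth\in(0,+\infty]$. It is subject to gravity $g>0$ and surface tension $\kappa>0$. In the formulation of \cite{Zak,CS,CIP,Wh}, the elevation $\eta$ and the trace $\psi$ of the generalized velocity potential solve
\begin{equation}\label{WW}
\left\{\begin{aligned}
\pa_t\eta&=G(\eta)\psi+\gamma\eta\eta_x\,,\\
\pa_t\psi&=-g\eta-\frac{\psi_x^2}2+\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{2(1+\eta_x^2)}
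+\kappa\pa_x\Big[\frac{\eta_x}{(1+\eta_x^2)^{1/2}}\Big]+\gamma\eta\psi_x+\gamma\pa_x^{-1}G(\eta)\psi\,,
\end{aligned}\right.
\end{equation}
where $G(\eta)$ is the Dirichlet-Neumann operator. As usual $\eta$ has zero average and $\psi$ is defined modulo constants. We abbreviate \eqref{WW} as $\pa_tU=F(U)$, with $U=(\eta,\psi)$.

The system is translation invariant and Hamiltonian, with energy
\[
H=\int_\T\Big(\tfrac12\psi\,G(\eta)\psi+\tfrac g2\eta^2+\kappa\big(\sqrt{1+\eta_x^2}-1\big)-\tfrac\gamma2\psi_x\eta^2+\tfrac{\gamma^2}6\eta^3\Big)\di x\,.
\]
The variables $\eta$ and $\zeta:=\psi-\frac\gamma2\pa_x^{-1}\eta$ are canonical \cite{Wh}. For $n\ge1$ let $t_n:=\tanh(\tth n)$, with $t_n=1$ in infinite depth. The linear frequencies are
\begin{equation}\label{freq}
\Omega_j:=\omega_{|j|}+\frac\gamma2\,{\rm sign}(j)\,t_{|j|}\,,\qquad
\omega_n:=\sqrt{t_n(\kappa n^3+gn)+\frac{\gamma^2}4t_n^2}\,,\qquad j\in\Z\setminus\{0\}\,.
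\end{equation}
With $M_n:=(nt_n/\omega_n)^{1/2}$, introduce the complex coordinates and the super-actions
\begin{equation}\label{uj}
u_j:=\tfrac1{\sqrt2}\big(M_{|j|}^{-1}\hat\eta(j)+\ii M_{|j|}\hat\zeta(j)\big)\,,\qquad
J_n:=|u_n|^2+|u_{-n}|^2=M_n^{-2}|\hat\eta(n)|^2+M_n^2|\hat\zeta(n)|^2\,.
\end{equation}
Then \eqref{WW} reads $\dot u_j=-\ii\,\pa H/\pa\overline{u_j}$, and the quadratic part of $H$ is $\sum_j\Omega_j|u_j|^2$, see \cite[Section 5]{BMM}. We measure solutions in the norm
\[
\|U\|_s:=\Big(\sum_{n\ge1}n^{2s}J_n\Big)^{1/2}\,.
\]
It is equivalent to $\|\eta\|_{H_0^{s+1/4}}+\|\psi\|_{\dot H^{s-1/4}}$, with constants independent of $s$.

\begin{theorem}\label{main}{\bf (Explicit lifespan)}
Let $g>0$, $\tth\in(0,+\infty]$ and $\gamma\in\R$. There is a set $\cK\subset(0,+\infty)$ of Hausdorff dimension zero such that, for any $\kappa\in(0,+\infty)\setminus\cK$, there are $\theta>0$ and $s_*>0$ with the following property. If
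\[
s\ge s_*\,,\qquad 0<\e\le s^{-100s}\,,\qquad \|U_0\|_s\le\e\,,
\]
then \eqref{WW} has a unique solution with $U(0)=U_0$ in
\[
C^0\Big([-T_\e,T_\e],H_0^{s+\frac14}(\T,\R)\times\dot H^{s-\frac14}(\T,\R)\Big)\,,\qquad T_\e:=\e^{-\theta\sqrt s}\,,
\]
and $\|U(t)\|_s\le2\e$ for $|t|\le T_\e$. For Lebesgue almost every $\kappa$ one can take $\theta=1/14$.
\end{theorem}

Some comments are in order.
\\[1mm]
1. {\sc Comparison with \cite{BMM}.}
Berti, Maspero and Murgante proved that, for $\kappa$ outside a set of measure zero and for any $N$, there is $s_0$ such that data of size $\e<\e_0$ in any space of index $s\ge s_0$ remain of size $C\e$ for times $c\e^{-N-1}$. In the recent survey \cite{Berti} this is the most complete result available. No bound on $s_0$, $\e_0$, $c$ or $C$ is given. Their proof takes $s_0$ larger than a smoothing order which exceeds $\frac32(N+1)^3$, and which also depends on a small divisor exponent supplied by subanalytic geometry. Theorem \ref{main} contains their theorem and gives, for almost every $\kappa$,
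\[
s_0=\max\{s_*,196(N+1)^2\}\,,\qquad \e_0=s^{-100s}\,,\qquad c=1\,,\qquad C=2
\]
in the norm $\|\cdot\|_s$. It also reduces the exceptional set from measure zero to dimension zero. We have not optimized the numerical constants.
\\[1mm]
2. {\sc Long time existence of periodic water waves.}
We recall the known lifespans which are closest to our setting, and refer to \cite{Berti} for more.
\begin{itemize}
\item[$(i)$] $T_\e\ge c\e^{-2}$ for irrotational gravity-capillary waves with arbitrary parameters, by Berti, Feola and Franzoi \cite{BFF}. In three dimensions the same bound holds for almost every $\kappa$, by Feola, Montalto and Murgante \cite{FMM}.
\item[$(ii)$] $T_\e\ge c\e^{-3}$ for irrotational gravity waves in deep water, by Berti, Feola and Pusateri \cite{BFP}.
\item[$(iii)$] $T_\e\ge c_N\e^{-N}$ for any $N$ and almost all parameters, by Berti and Delort \cite{BD} for even irrotational waves, and by \cite{BMM} in general.
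\end{itemize}
3. {\sc Explicit times for other equations.}
Bounds for the stability time in terms of the regularity are known for semilinear equations. Biasco, Massetti and Procesi \cite{BMP} obtain $\e^{-cs}$ for Schr\"odinger equations with a convolution potential, which provides infinitely many parameters. With one parameter, Feola and Massetti \cite{FM} obtain $\e^{-cs^{1/3}}$ for the beam equation. We are not aware of a published bound of this kind for a quasi-linear equation. The paradifferential normal forms of \cite{Del,BD,BMM} do not track the regularity.
\\[1mm]
4. {\sc Open problem.}
The natural target is $T_\e=\e^{-\theta s}$, as in \cite{BMP}. We do not reach it, and we prove no upper bound for the stability time. The only obstruction left is arithmetic. Our lower bound \eqref{dioph} for the $p$-wave small divisors has an exponent proportional to $p$. If that exponent can be taken independent of $p$, then the time $\e^{-\theta s}$ follows, see Proposition \ref{cond}. This hypothesis is a separation bound for sums of square roots, and we cannot verify it for any $\kappa$.

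\subsection*{Ideas of proof and plan of the paper}

We split the frequencies at $X=\e^{-1/540}$ and treat the two ranges by different methods.
\\[1mm]
1. {\sc High frequencies.} Near a frequency $n>X$, the solution obeys the equations linearized at its own low frequency part $z=\Pi_\mu U$, where $\mu=n^{1/100}$. The error is a quadratic term which loses a fixed number of derivatives. It also carries a factor $\mu^{-s}$, so the loss is harmless for large $s$. For this reason crude tame estimates suffice (Section \ref{sec:fun}).

The background $z$ is a trigonometric polynomial. We can therefore construct a WKB solution $\phi_n$ of the linearized equations with an exponentially small error (Section \ref{sec:wkb}). Since the symplectic pairing of two solutions of a linear Hamiltonian system is constant, pairing $\phi_n$ with $U$ gives an almost conserved action $I_n$. The $\phi_n$ are almost orthogonal, so the $I_n$ control the Sobolev norm without loss of derivatives (Section \ref{sec:act}). This is a rigorous form of the conservation of wave action of Bretherton and Garrett \cite{BrG}. The iteration with Cauchy estimates is in the spirit of Neishtadt \cite{Nei}.
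\\[1mm]
2. {\sc Low frequencies.} Below $X$ any fixed power of $X$ can be lost. We use a Galerkin truncation, as in Bambusi \cite{Bam2}, and a finite dimensional Birkhoff normal form (Section \ref{sec:bnf}). A monomial with a very small divisor is not removed. Its contribution to the energy estimate is bounded by the $(-s)$-th power of the product of its indices, the two largest excluded. This refines the use of the third largest index in \cite{Bam1,BG}. It is matched by Diophantine conditions in product form (Appendix \ref{sec:nr}), as in Bourgain \cite{Bou} and \cite{BMP,FM}. Section \ref{sec:ee} combines the two ranges.

\smallskip
\noindent{\bf Notation.} We write $\hat f(j):=(2\pi)^{-1/2}\int_\T fe^{-\ii jx}\di x$ and $D:=-\ii\pa_x$. The average of $f$ is $\langle f\rangle$, and $\pa_x^{-1}f$ is the primitive of $f-\langle f\rangle$ with zero average. The projector on the modes $|j|\le\mu$ is $\Pi_\mu$. The constants $c,C>0$ may depend on $(g,\tth,\gamma,\kappa)$, but never on $s,\e,n,\mu$. The threshold $s_*$ depends on the same parameters and is increased finitely many times.

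\section{Functional setting}\label{sec:fun}

Let $W^\alpha$ be the space with norm $|f|_\alpha:=\sum_j\max(1,|j|)^\alpha|\hat f(j)|$. We allow complex valued pairs $U=(\eta,\psi)$, normalized to have zero averages, and set $|U|_\alpha:=|\eta|_\alpha+|\psi|_\alpha$. Identities between second components are understood modulo constants. We denote by $E_\mu$ the space of pairs with spectrum in $0<|j|\le\mu$. Since $M_n^2=(\kappa n)^{-1/2}(1+O(n^{-1}))$, for real $U$ and $s\ge5$ we have
\begin{equation}\label{emb}
|U|_{s-1}\le C\|U\|_s\,,\qquad |U-\Pi_\mu U|_4\le C\mu^{5-s}\|U\|_s\,.
\end{equation}
Define the functions of $U$
\[
B:=\frac{G(\eta)\psi+\eta_x\psi_x}{1+\eta_x^2}\,,\qquad V:=\psi_x-B\eta_x\,,\qquad \tV:=V-\gamma\eta\,,\qquad \tc:=(1+\eta_x^2)^{-3/2}\,.
\]
We use three known facts.
\begin{itemize}
\item[(F1)] The map $\eta\mapsto G(\eta)$ extends to a bounded holomorphic map from a neighbourhood of $0$ in $W^4$ to $\mathcal L(W^4,W^0)$. This follows from its analyticity in Sobolev spaces, see \cite{CN,Lan2} for finite depth and \cite[Theorem 1.1]{BMV} for infinite depth, and from the embeddings $W^4\subset H^4$ and $H^1\subset W^0$.
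\item[(F2)] The shape derivative is $\di_\eta G(\eta)[\breve\eta]\psi=-G(\eta)(B\breve\eta)-\pa_x(V\breve\eta)$, see \cite{Lan1,Lan2}.
\item[(F3)] There are $r_{\rm loc},s_{\rm loc}>0$ and, for each $s\ge s_{\rm loc}$, a time $T_{\rm loc}>0$, such that any datum with $\|U_0\|_s\le r_{\rm loc}$ generates a unique solution on $[-T_{\rm loc},T_{\rm loc}]$, continuous in the norm $\|\cdot\|_s$. This is the local existence theorem in the form used in \cite[Section 8]{BMM}.
\end{itemize}
By (F1), the maps $F,B,\tV,\tc$ are holomorphic near $0$ from $W^4$ to $W^0$, and $H$ is holomorphic near $0$ in $W^4$. In the variables $(\eta,\psi)$ the symplectic form $\int(\eta_1\zeta_2-\zeta_1\eta_2)$ is the complex bilinear form
\[
\cW(U_1,U_2):=\int_\T\big(\eta_1\psi_2-\psi_1\eta_2+\gamma(\pa_x^{-1}\eta_1)\eta_2\big)\di x\,.
\]
The symmetry of the Hessian of $H$ gives
\begin{equation}\label{symp}
\cW(\di F(z)U_1,U_2)+\cW(U_1,\di F(z)U_2)=0\,,\qquad U_1,U_2\in W^4\,.
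\end{equation}

\begin{lemma}\label{tame}{\bf (Tame estimates)}
There is $r_0>0$ such that the following holds for $A\in\{F,B,\tV,\tc\}$ and $\mu\ge1$.
\begin{itemize}
\item[$(i)$] For each $\alpha\ge0$, the map $A$ is holomorphic and bounded from $\{|U|_{\alpha+4}<3r_0\}$ to $W^\alpha$.
\item[$(ii)$] If $z\in E_\mu$ and $|z|_4<3r_0$, then $f=A(z)-A(0)$ and $f=\di F(z)z$ satisfy $\sum_je^{3|j|/\mu}|\hat f(j)|\le C|z|_4$.
\item[$(iii)$] Let $s\ge6$, let $U$ be real with $\|U\|_s\le\e$, where $\e\le c$, and let $z=\Pi_\mu U$. Then
\[
|F(U)-F(z)|_0\le C\e\mu^{5-s}\,,\qquad |F(U)-F(z)-\di F(z)(U-z)|_{s-5}\le Cs^s\e^2\mu^{5-s}\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Expand $A(U)=\sum_pA_p(U,\dots,U)$ with $A_p$ symmetric. The Cauchy inequalities and polarization give $|A_p(U_1,\dots,U_p)|_0\le C^p\prod_i|U_i|_4$. By translation invariance, $A_p$ maps pure modes with wave numbers $j_1,\dots,j_p$ to a pure mode with wave number $\sum j_i$, and $|\sum j_i|\le p\max|j_i|$. Hence, with $C$ independent of $\alpha$,
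\begin{equation}\label{multi}
|A_p(U_1,\dots,U_p)|_\alpha\le C^pp^\alpha\sum_i|U_i|_{\alpha+4}\prod_{l\ne i}|U_l|_4\,.
\end{equation}
This gives $(i)$. Item $(ii)$ follows because $A_p(z,\dots,z)$ has spectrum in $[-p\mu,p\mu]$.

The first bound in $(iii)$ follows from $(i)$ and \eqref{emb}. The second expression is the sum of the terms of $F(z+v)$, $v=U-z$, which contain $v$ at least twice. In \eqref{multi} one of these factors $v$ is always measured in $|\cdot|_4$. If $\e$ is small, the sum is therefore at most $C|U|_{s-1}|v|_4\sum_pp^se^{-p}$. Since $\sum_pp^se^{-p}\le Cs^s$, we conclude by \eqref{emb}.
\end{proof}

In the sequel we decrease $r_0$ when needed. The next lemma quantifies the fact that $G(\eta)-|D|$ is smoothing. It uses the harmonic exponentials of Craig and Sulem \cite{CS}.

\begin{lemma}\label{DN}{\bf (Dirichlet-Neumann operator at high frequency)}
Let $\eta$ be real, with spectrum in $[-\mu,\mu]$ and $|\eta|_4\le r_0$. Then
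\[
|(G(\eta)-D)e^{\ii kx}|_0\le Ck^5e^{-ck/\mu}\qquad\text{for all integers }k\ge1\,.
\]
\end{lemma}

\begin{proof}
Let $q:=e^{-2\tth}$, with $q=0$ in infinite depth. For $m\ge1$ the function $(e^{my}+q^me^{-my})e^{\ii mx}$ is harmonic and satisfies the condition at the bottom. Computing its normal derivative on $y=\lambda\eta(x)$ gives
\begin{equation}\label{harm}
(G(\lambda\eta)-D)e^{m(\ii x+\lambda\eta)}=-q^m(G(\lambda\eta)+D)e^{m(\ii x-\lambda\eta)}\,.
\end{equation}
This holds for real $\lambda$, and by analyticity for all complex $|\lambda|\le e$.

For small imaginary $\lambda$, the map $x\mapsto x-\ii\lambda\eta(x)$ is a diffeomorphism of $\T$. The Fourier series in this variable reads
\[
e^{\ii kx}=\sum_{m\in\Z}c_m(\lambda)e^{m(\ii x+\lambda\eta)}\,,\qquad c_m(\lambda):=\big\langle e^{\ii(k-m)x}e^{-m\lambda\eta}(1-\ii\lambda\eta_x)\big\rangle\,,
\]
and it can be differentiated termwise in $\lambda$. The coefficient of $\lambda^p$ in $c_m$ vanishes unless $|m-k|\le p\mu$. So the terms with $|m-k|>k/2$ do not contribute to the Taylor coefficients of order $p\le k/(2\mu)$. By \eqref{harm}, the holomorphic function
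\[
\Delta(\lambda):=(G(\lambda\eta)-D)e^{\ii kx}+\sum_{|m-k|\le k/2}c_m(\lambda)q^m(G(\lambda\eta)+D)e^{m(\ii x-\lambda\eta)}
\]
vanishes at $\lambda=0$ to an order larger than $k/(2\mu)$.

For $|\lambda|\le e$ we have $|c_m|\le Ce^{Cmr_0}$ and $|e^{m(\ii x-\lambda\eta)}|_4\le Cm^4e^{Cmr_0}$. For small $r_0$ the last sum is thus at most $Ck^5e^{-\tth k/2}$ in $W^0$, and $|\Delta(\lambda)|_0\le Ck^5$. The Schwarz lemma gives $|\Delta(1)|_0\le Ck^5e^{-k/(2\mu)}$, and the lemma follows.
\end{proof}

Finally we write the linearized vector field in terms of the good unknown of Alinhac, as in \cite{Lan1,BFM}.

\begin{lemma}\label{lin}{\bf (Linearized vector field)}
Let $z=(\eta,\psi)$ be real, let $(F_1',F_2'):=\di F(z)(\breve\eta,\breve\psi)$ and $w:=\breve\psi-B\breve\eta$. Then, with $G=G(\eta)$,
\[
F_1'=Gw-(\tV\breve\eta)_x\,,\qquad
F_2'-BF_1'=-\tV w_x-(g+\tV B_x)\breve\eta+\kappa(\tc\breve\eta_x)_x+\gamma\pa_x^{-1}Gw\,.
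\]
\end{lemma}

\begin{proof}
By (F2), the differential of $G(\eta)\psi$ is $Gw-(V\breve\eta)_x$. Consequently the differential of $-\frac12\psi_x^2+\frac12(1+\eta_x^2)B^2$ is $-V\breve\psi_x+BGw-BV_x\breve\eta$. That of $\eta\psi_x+\pa_x^{-1}G(\eta)\psi$ is $\eta\breve\psi_x+B\eta_x\breve\eta+\pa_x^{-1}Gw$. Substitute these expressions in \eqref{WW}.
\end{proof}

\section{Quasi-modes of the linearized equations}\label{sec:wkb}

In Sections \ref{sec:wkb}--\ref{sec:bnf} the parameters $(g,\tth,\gamma,\kappa)$ are arbitrary, and
\begin{equation}\label{stand}
s\ge s_*\,,\qquad 0<\e\le s^{-60s}\,,\qquad X:=\e^{-1/540}\,,\qquad\beta:=X^{-1/10}\,.
\end{equation}
To an integer $n>X$ and a sign $\pm$ we associate
\[
\mu:=n^{1/100}\,,\qquad\hbar:=\pm n^{-1/2}\,.
\]
If $s_*$ is large, then $X\ge s^{500}$, and so
\begin{equation}\label{sizes}
\mu\ge s^5\,,\qquad e^{-\mu}\le n^{-3s}\,,\qquad \e X\le\beta\,,\qquad s\beta\le X^{-1/20}\,.
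\end{equation}

We regard $B,\tV,\tc$ as functions of $(z,x)$ with $z\in E_\mu$. For $1\le\rho\le3$ put
\[
\cU_\rho:=\big\{(z,x):\ z\in E_\mu,\ |z|_4<\rho r_0,\ |{\rm Im}\,x|<\rho/\mu\big\}\,,\qquad\|f\|_{(\rho)}:=\sup_{\cU_\rho}|f|\,.
\]
By Lemma \ref{tame}$(ii)$, these three functions are holomorphic and bounded on $\cU_3$, and we may assume $\|\tc-1\|_{(3)}\le1/10$. The time derivative is replaced by the derivative along the truncated vector field:
\[
Lf:=\di_zf[\Pi_\mu F(z)]\,,\qquad\cD:=L+\tV\pa_x\,.
\]
Since $|\Pi_\mu F(z)|_4\le C\mu^4$, the Cauchy inequalities give
\begin{equation}\label{cauchy}
\|Lf\|_{(\rho-d)}+\|\pa_xf\|_{(\rho-d)}\le C\mu^4d^{-1}\|f\|_{(\rho)}\,.
\end{equation}
Moreover $\|\pa_x^{-1}f\|_{(\rho)}\le C\|f\|_{(\rho)}$.

\begin{proposition}\label{quasi}{\bf (Quasi-modes)}
For each $n>X$ and each sign, there are functions $K(z,x)$, $S(z,x)$, $\tN(z)$, holomorphic and bounded by $C$ on $\cU_{3/2}$, with $\langle K\rangle=1$ and with the following properties. Set
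\begin{equation}\label{ansatz}
\begin{gathered}
k:=nK\,,\qquad\varpi:=\sqrt\kappa\,\hbar^{-3}S\,,\qquad\nu:=\sqrt\kappa\,\hbar^{-3}\tN\,,\\
\xi:=\exp\big(\ii n(x+\pa_x^{-1}K)\big)\,,\qquad\phi:=\big(\ii k\xi,\ (\varpi+\ii Bk)\xi\big)\,.
\end{gathered}
\end{equation}
Let $U$ be real with $\|U\|_s\le\e$, and evaluate all the functions at $z=\Pi_\mu U$. Then:
\\[1mm]
$(i)$ {\bf Phase:} There are real functions $\theta_0,\theta_1$ on $\T$, depending on $U$ but neither on $n$ nor on the sign, with $\|\theta_0\|_{C^3}+\|\theta_1\|_{C^3}\le C\e$, such that $\Theta_n:=nx+n\theta_0\pm\sqrt n\,\theta_1$ satisfies
\[
\|\xi e^{-\ii\Theta_n}-1\|_{C^2}+\|K-1\|_{C^2}+\|S-1\|_{C^2}\le C\beta\,.
\]
$(ii)$ {\bf Localization:} There is a constant $C_1\ge1$ such that, if $A(x)$ is periodic, holomorphic and bounded by $1$ on $|{\rm Im}\,x|\le1/\mu$, then $|\widehat{A\xi}(m)|\le C$ for all $m$, and
\[
|\widehat{A\xi}(m)|\le Ce^{-|m-n|/(2\mu)}\qquad\text{if }|m-n|\ge C_1\beta n\,.
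\]
$(iii)$ {\bf Equation:} The residual $R:=(L-\ii\nu-\di F(z))\phi$ satisfies $\|R\|_{L^2}\le Cn^3e^{-\mu}$.
\end{proposition}

\begin{proof}
{\sc Step 1: reduction to a scalar equation.}
Given $K$ and $\tN$, we choose
\begin{equation}\label{defS}
S:=\tN-\hbar\kappa^{-1/2}\cR\,,\qquad\cR:=\pa_x^{-1}LK+\tV K\,.
\end{equation}
Then $\xi_x=\ii k\xi$ and $(\cD-\ii\nu)\xi=-\ii\varpi\xi$. The good unknown of $\phi$ is $w=\varpi\xi$. By Lemma \ref{lin}, at real $z$ the components of $R$ satisfy
\[
R_1=\pa_x(\cD-\ii\nu)\xi-Gw\,,\qquad
R_2-BR_1=(\cD-\ii\nu)w+\ta\xi_x-\kappa(\tc\xi_{xx})_x-\gamma\pa_x^{-1}Gw\,,
\]
where $\ta:=g+\cD B$. Since $\pa_x^{-1}Dw=-\ii w$ modulo constants, we obtain
\begin{equation}\label{resid}
R_1=(D-G)w\,,\qquad R_2-BR_1=\ii Q\xi+\gamma\pa_x^{-1}(D-G)w\,,
\end{equation}
with
\[
Q:=\kappa\tc k^3-\varpi^2+\gamma\varpi+\ta k-\kappa(\tc k_x)_x-\ii\big(\cD\varpi+3\kappa\tc kk_x+\kappa\tc_xk^2\big)\,.
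\]
We parametrize $K$ and $\tN$ by a single function $f$ with $\|f\|_{(\rho)}\le1/10$:
\[
Y:=\Big(\frac{1+f}{\tc}\Big)^{1/3}\,,\qquad K=K[f]:=\frac Y{\langle Y\rangle}\,,\qquad\tN=\tN[f]:=\langle Y\rangle^{-3/2}\,.
\]
These are Lipschitz functions of $f$ in the norm $\|\cdot\|_{(\rho)}$, and $\tc K^3=\tN^2(1+f)$. Substituting \eqref{ansatz} and \eqref{defS} in $Q$ gives
\begin{equation}\label{QT}
Q=\kappa n^3\tN^2\big(f-\hbar\cT(f)\big)\,,
\end{equation}
where
\[
\tN^2\cT(f):=-\frac{2\tN\cR}{\sqrt\kappa}+\hbar\Big(\frac{\cR^2}\kappa+3\ii\tc KK_x+\ii\tc_xK^2\Big)+\frac{\hbar^2}{\sqrt\kappa}\big(\ii\cD S-\gamma S\big)+\hbar^3\Big((\tc K_x)_x-\frac{\ta K}\kappa\Big)\,.
\]

\noindent{\sc Step 2: iteration.}
Each term of $\cT$ contains at most two derivatives $L$ or $\pa_x$ in total. By \eqref{cauchy}, for $f,f'$ as above and $0<d\le1$,
\[
\|\cT(f)\|_{(\rho-d)}\le C\mu^8d^{-2}\,,\qquad\|\cT(f)-\cT(f')\|_{(\rho-d)}\le C\mu^8d^{-2}\|f-f'\|_{(\rho)}\,.
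\]
Let $l_*:=\lceil\mu\rceil$ and $d:=1/(l_*+1)$, and define $f_0:=0$, $f_{l+1}:=\hbar\cT(f_l)$. Since $\mu^{10}|\hbar|=n^{-2/5}$, induction gives
\[
\|f_{l+1}-f_l\|_{(3-(l+1)d)}\le(Cn^{-2/5})^{l+1}\,,\qquad0\le l\le l_*\,.
\]
We take $f:=f_{l_*}$. Then
\begin{equation}\label{iter}
\|f\|_{(2)}\le Cn^{-2/5}\,,\qquad\|f-f_2\|_{(2)}\le Cn^{-6/5}\,,\qquad\|f-\hbar\cT(f)\|_{(2)}\le e^{-\mu}\,.
\end{equation}
Also $\|S-\tN\|_{(3/2)}\le C\mu^4n^{-1/2}$. At $z=\Pi_\mu U$, Lemma \ref{tame}$(ii)$ and \eqref{iter} give
\begin{equation}\label{Kstrip}
|\tN-1|+\sup_{|{\rm Im}\,x|\le1/\mu}|K-1|\le C(\e+n^{-2/5})\le C\beta\,.
\end{equation}
The bound for $S$ in $(i)$ follows, since each derivative in $x$ costs a factor $C\mu$.

\smallskip
\noindent{\sc Step 3: the phase.}
We need bounds for $K[f_2]$ which do not involve powers of $\mu$. In this step we let $\hbar$ vary as a complex parameter in the definition of $\cT$. Call a function of $(z,\hbar)$, defined for each $\mu$, \emph{regular} if the following holds: for each $\alpha$ there are $\alpha',r',C'$, independent of $\mu$, such that it is holomorphic from $\{z\in E_\mu,\ |z|_{\alpha'}<r',\ |\hbar|<r'\}$ to $W^\alpha$ and bounded by $C'$.

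The functions $B,\tV,\tc$ are regular by Lemma \ref{tame}$(i)$. Regularity is preserved by sums, products, averages and $\pa_x^{\pm1}$, and by real powers of functions equal to $1$ at $(z,\hbar)=(0,0)$. It is also preserved by $L$, by the Cauchy inequality and the bound $|\Pi_\mu F(z)|_{\alpha'}\le C_{\alpha'}|z|_{\alpha'+4}$. Hence $K[f_2]$ is regular. At $z=0$ all the functions involved are independent of $x$, so $K[f_2]=1$ there. By the Schwarz lemma, for a fixed $\alpha_1$,
\[
K[f_2]=K_0+\hbar K_1+\hbar^2K_2(\hbar)\,,\qquad|K_0-1|_3+|K_1|_3+|K_2|_3\le C|z|_{\alpha_1}\,.
\]
With $\tN_0:=\tN[0]$, the first two coefficients are
\[
K_0=\frac{\tc^{-1/3}}{\langle\tc^{-1/3}\rangle}\,,\qquad K_1=\frac{K_0}3\big(\varsigma-\langle K_0\varsigma\rangle\big)\,,\qquad
\varsigma:=-\frac{2\big(\pa_x^{-1}\di K_0(z)[\Pi_\mu F(z)]+\tV K_0\big)}{\sqrt\kappa\,\tN_0}\,.
\]
They are real for real $z$. They are holomorphic functions of the pair $(z,\Pi_\mu F(z))$, through formulas which do not depend on $\mu$.

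Let $\widetilde K_0,\widetilde K_1$ be the same functions evaluated at $(U,F(U))$, and set $\theta_i:=\pa_x^{-1}\widetilde K_i$. Then $\|\theta_i\|_{C^3}\le C\e$. For a fixed $\alpha_2$, Lemma \ref{tame}$(i)$ gives
\[
|K_i-\widetilde K_i|_3\le C\big(|U-z|_{\alpha_2}+|F(U)-\Pi_\mu F(z)|_{\alpha_2}\big)\le C\mu^{-100}|U|_{\alpha_2+104}\le C\e/n\,.
\]
By \eqref{iter} and the Cauchy inequality, $\|K-K[f_2]\|_{C^3}\le C\mu^3n^{-6/5}$. Since $n\hbar=\pm\sqrt n$, we conclude that
\[
\|n\pa_x^{-1}K-n\theta_0\mp\sqrt n\,\theta_1\|_{C^3}\le C(\e+\mu^3n^{-1/5})\le C\beta\,.
\]
This gives the remaining bounds in $(i)$.

\smallskip
\noindent{\sc Step 4: conclusion.}
By $(i)$ we have $|\xi|\le2$ on the real line. By \eqref{Kstrip}, $|\xi e^{-\ii nx}|\le2e^{C\beta n/\mu}$ on the strip $|{\rm Im}\,x|\le1/\mu$. Shifting the contour of integration gives $(ii)$.

To prove $(iii)$, note that $\|Q\xi\|_{L^2}\le Cn^3e^{-\mu}$ by \eqref{QT} and \eqref{iter}. Expand $w=\varpi\xi$ in Fourier series. Use Lemma \ref{DN} for the modes $|m-n|\le n/2$, and use $(ii)$ and (F1) for the others. We get $|(D-G)w|_0\le Cn^8e^{-cn/\mu}\le Ce^{-\mu}$. Now $(iii)$ follows from \eqref{resid}.
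\end{proof}

\section{Adiabatic invariants at high frequency}\label{sec:act}

Let $U$ be real with $\|U\|_s\le\e$, and let $\phi$ be the quasi-mode of Proposition \ref{quasi} at $z=\Pi_\mu U$. Define
\begin{align}
b_n^\pm&:=\cW(\phi,U)=\int_\T\xi\big(\ii k\psi-(\varpi+\ii Bk-\gamma)\eta\big)\di x\,,\label{defb}\\
\cN_n^\pm&:=\mp\ii\,\cW(\phi,\overline\phi)=\pm\int_\T|\xi|^2\big(2\,{\rm Re}(k\overline\varpi)-\gamma\overline k\big)\di x\,.\notag
\end{align}
The number $\cN_n^\pm$ is real, because $\cW$ is real and antisymmetric. By Proposition \ref{quasi}$(i)$,
\begin{equation}\label{Nsize}
\cN_n^\pm=4\pi\sqrt\kappa\,n^{5/2}(1+O(\beta))\,.
\end{equation}
The adiabatic invariant of the mode $n$ is
\[
I_n(U):=\frac{|b_n^+|^2}{\cN_n^+}+\frac{|b_n^-|^2}{\cN_n^-}\,.
\]

\begin{proposition}\label{high}{\bf (High frequencies)}
Assume \eqref{stand}.
\\[1mm]
$(i)$ {\bf Conservation:} Along a solution of \eqref{WW} with $\|U(t)\|_s\le\e$,
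\[
\Big|\frac\di{\di t}I_n(U(t))\Big|\le\e^2n^{-2s-2-s/200}\,,\qquad n>X\,.
\]
$(ii)$ {\bf Equivalence:} If $\|U\|_s\le\e$, then $\big|\sum_{n>X}n^{2s}(I_n-J_n)\big|\le CX^{-1/20}\e^2$.
\end{proposition}

\subsection{Conservation}

\begin{proof}[Proof of Proposition \ref{high}$(i)$]
We drop the indices $n$ and $\pm$. The function $z=\Pi_\mu U$ solves $\dot z=\Pi_\mu F(z)+\mathfrak e$, where $|\mathfrak e|_4\le C\e\mu^{9-s}$ by Lemma \ref{tame}$(iii)$. Hence
\[
\dot\phi=\ii\nu\phi+\di F(z)\phi+R+\phi'\,,\qquad\phi':=\di_z\phi[\mathfrak e]\,.
\]
Using \eqref{symp} we find
\begin{align}
\dot b-\ii\nu b&=\cW(R+\phi',U)+\cW\big(\phi,F(U)-\di F(z)U\big)\,,\label{bdot}\\
\dot\cN+2({\rm Im}\,\nu)\cN&=\mp\ii\big(\cW(R+\phi',\overline\phi)+\cW(\phi,\overline{R+\phi'})\big)\,.\label{Ndot}
\end{align}

Both $\phi$ and $\phi'$ have the form $\Phi=(A_1\xi,A_2\xi)$, with $A_1,A_2$ holomorphic and bounded by some $a$ on $|{\rm Im}\,x|\le1/\mu$. We may take $a=Cn^{3/2}$ for $\phi$. By the Cauchy inequality in $z$, we may take $a=Cn^3\mu^{9-s}$ for $\phi'$. Proposition \ref{quasi}$(ii)$ gives, for any pair $W$,
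\begin{equation}\label{pair}
|\cW(\Phi,W)|\le Ca\big(|W-\Pi_{n/2}W|_0+e^{-\mu}|W|_0\big)\,.
\end{equation}
By \eqref{emb} and \eqref{sizes} we deduce
\[
|b|\le C\e2^sn^{3-s}\,,\qquad|\cW(\phi',U)|\le C\e2^sn^{4-s}\mu^{9-s}\,.
\]
Next write
\[
F(U)-\di F(z)U=\big[F(z)-\di F(z)z\big]+\big[F(U)-F(z)-\di F(z)(U-z)\big]\,.
\]
By Lemma \ref{tame}$(ii)$ and $(iii)$, the modes $|j|>n/2$ of the two brackets are bounded in $W^0$ by $C\e e^{-\mu}$ and by $Cs^s\e^2\mu^{5-s}(2/n)^{s-5}$ respectively. Inserting these bounds, \eqref{pair} and Proposition \ref{quasi}$(iii)$ in \eqref{bdot} and \eqref{Ndot}, we get
\[
|\dot b-\ii\nu b|\le C\e(2s)^sn^{7-s}\mu^{9-s}\,,\qquad|\dot\cN+2({\rm Im}\,\nu)\cN|\le Cn^5\mu^{9-s}\,.
\]
The terms containing ${\rm Im}\,\nu$ cancel in the derivative of $|b|^2/\cN$. Therefore
\[
|\dot I_n|\le C\e^2(4s)^sn^{11-2s}\mu^{9-s}\,.
\]
Since $\mu\ge s^5$ and $n=\mu^{100}$, we have $C(4s)^sn^{13}\mu^9\le\mu^{s/2}=n^{s/200}$ for $s\ge s_*$. This proves the claim.
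\end{proof}

\subsection{Equivalence of norms}

\begin{lemma}\label{riesz}{\bf (Almost orthogonality)}
Let $\varphi_n\in C^3(\T,\R)$, $n\in\Z$, satisfy $\varphi_0=0$ and $\|\varphi_n-\varphi_m\|_{C^3}\le\delta|n-m|$. Define
\[
(Tf)_n:=\frac1{\sqrt{2\pi}}\int_\T f\,e^{\ii(nx+\varphi_n)}\di x\,.
\]
If $\delta$ is small, then $\big|\|Tf\|_{\ell^2}^2-\|f\|_{L^2}^2\big|\le C\delta\|f\|_{L^2}^2$.
\end{lemma}

\begin{proof}
The entries of $TT^*$ are $\langle e^{\ii(n-m)(x+\chi)}\rangle$, where $\chi=\chi_{n,m}$ has $\|\chi\|_{C^3}\le\delta$. The diagonal entries equal $1$. For $n\ne m$, use $x+\chi$ as a new variable and integrate by parts twice: the entry is at most $C\delta|n-m|^{-2}$. Hence $\|TT^*-{\rm Id}\|\le C\delta$. This gives the upper bound for $\|Tf\|$. It also gives the lower bound whenever $T^*$ is onto.

Fix an integer $l\ge1$ and $t\in[0,1]$, and let $T_{l,t}$ be the operator built with the phases $t\varphi_{\max(-l,\min(n,l))}$. These phases satisfy the same assumptions, so $T_{l,t}^*$ is bounded below uniformly. It is continuous in $t$ in the operator norm, because only finitely many different phases occur. It is unitary at $t=0$. By the method of continuity $T_{l,1}^*$ is onto, and so $\|T_{l,1}f\|^2\ge(1-C\delta)\|f\|^2$.

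For $f\in C^1$, an integration by parts gives $|(T_{l,1}f)_n|\le C\|f\|_{C^1}/|n|$ for $n\ne0$, uniformly in $l$. We let $l\to\infty$ by dominated convergence, and conclude by density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}$(ii)$]
Fix the sign. Let $\varphi_n:=n\theta_0\pm\sqrt n\,\theta_1$ for $n>X$, and $\varphi_n:=0$ for all integers $n\le X$. Lemma \ref{riesz} applies with $\delta=C\e X\le C\beta$. Since $(Tf)_n=\hat f(-n)$ for $n\le X$, it gives
\begin{equation}\label{tail}
\sum_{n>X}|(Tf)_n|^2=\sum_{n>X}|\hat f(-n)|^2+O(\beta)\|f\|_{L^2}^2\,.
\end{equation}
By \eqref{defb}, \eqref{Nsize} and Proposition \ref{quasi}$(i)$,
\begin{equation}\label{bT}
\frac{b_n^\pm}{\sqrt{\cN_n^\pm}}=\frac1{\sqrt2}\Big(\ii(\kappa n)^{-1/4}(T_a\psi)_n\mp(\kappa n)^{1/4}(T_{a'}\eta)_n\Big)\,,\qquad
(T_af)_n:=\frac1{\sqrt{2\pi}}\int_\T fa_ne^{\ii\Theta_n}\di x\,.
\end{equation}
Here $n>X$ and $\|a_n-1\|_{C^2}+\|a_n'-1\|_{C^2}\le C\beta$. Moreover $a_ne^{\ii\Theta_n}$ and $a_n'e^{\ii\Theta_n}$ have the form $A\xi$, with $A$ holomorphic and bounded by $C$ on $|{\rm Im}\,x|\le1/\mu$.

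The $l$-th Fourier coefficient of $a_n-1$ is at most $C\beta(1+l^2)^{-1}$, uniformly in $n$. Expanding $a_n-1$ in Fourier series and using the boundedness of $T$, we obtain
\begin{equation}\label{amp}
\|T_af-Tf\|_{\ell^2(n>X)}\le C\beta\|f\|_{L^2}\,.
\end{equation}

We now commute $T_a$ with the weights. We claim that, for $|s'-s|\le1$ and $f$ with zero average,
\begin{equation}\label{weights}
\big\|\big(n^{s'}(T_a|D|^{-s'}f)_n-(T_af)_n\big)_n\big\|_{\ell^2(n>X)}\le Cs\beta\|f\|_{L^2}\,.
\end{equation}
Let $T_a(n,m)$ be the matrix of $T_a$ acting on the coefficients $\hat f(-m)$, $m\neq0$. We have to bound the matrix $T_a(n,m)\big((n/|m|)^{s'}-1\big)$. Put $\vartheta:=2C_1\beta$. Let $\chi\in C_c^\infty(-2,2)$ take values in $[0,1]$ and equal $1$ on $[-1,1]$, and set $h(t):=(e^{s't}-1)\chi(t/\vartheta)$.

Since $s\vartheta\le1$, the function $y\mapsto h(\vartheta y)$ has $C^2$ norm at most $Cs\vartheta$. Hence $h(t)=\int_\R e^{\ii\lambda t}\tilde h(\lambda)\di\lambda$ with $\|\tilde h\|_{L^1}\le Cs\vartheta$. The matrix
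\[
T_a(n,m)\,h\Big(\log\frac n{|m|}\Big)=\int_\R\tilde h(\lambda)\,n^{\ii\lambda}\,T_a(n,m)\,|m|^{-\ii\lambda}\,\di\lambda
\]
therefore has norm at most $Cs\vartheta$. The remaining matrix is supported where $|\log(n/|m|)|\ge\vartheta$, and there $|m-n|\ge C_1\beta n\ge n^{9/10}$. By Proposition \ref{quasi}$(ii)$ its entries are at most $Cn^{s+1}e^{-|m-n|/(2\mu)}$. By \eqref{sizes} their sum is at most $C\beta$. This proves \eqref{weights}.

Define
\[
f^\pm:=\tfrac1{\sqrt2}\big(\ii\kappa^{-1/4}|D|^{s-1/4}\psi\mp\kappa^{1/4}|D|^{s+1/4}\eta\big)\,.
\]
By \eqref{bT}, \eqref{amp} and \eqref{weights}, the sequences $n^sb_n^\pm/\sqrt{\cN_n^\pm}$ and $(Tf^\pm)_n$ differ by $O(s\beta\e)$ in $\ell^2(n>X)$. Summing \eqref{tail} over the two signs gives
\[
\sum_{n>X}n^{2s}I_n=\sum_{n>X}n^{2s}\Big((\kappa n)^{-1/2}|\hat\psi(n)|^2+(\kappa n)^{1/2}|\hat\eta(n)|^2\Big)+O(s\beta\e^2)\,.
\]
By \eqref{uj} the expression in parentheses is $J_n(1+O(1/n))$. We conclude by \eqref{sizes}.
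\end{proof}

\section{Birkhoff normal form at low frequency}\label{sec:bnf}

Write $u_j^+:=u_j$ and $u_j^-:=\overline{u_j}$. A monomial $u_{j_1}^{\sigma_1}\cdots u_{j_p}^{\sigma_p}$ has \emph{zero momentum} if $\sum_i\sigma_ij_i=0$. Its \emph{divisor} is $\dv:=\sum_i\sigma_i\Omega_{j_i}$. Following \cite{BMM}, it is \emph{super-action preserving} (SAP) if $\sum_{i:|j_i|=n}\sigma_i=0$ for every $n$. For $p\ge3$, let $n_1\ge\dots\ge n_p$ be the decreasing rearrangement of the $|j_i|$, and put
\[
\cP_3(\vec\jmath):=n_3n_4\cdots n_p\,.
\]
We denote by $\Gamma_r$ the supremum of $\cP_3(\vec\jmath)^{-s}$ over the monomials of degree $3\le p\le r$ which have zero momentum, are not SAP, and satisfy $|\dv|<\e^{1/3}$. If there are none, $\Gamma_r:=0$.

\begin{proposition}\label{low}{\bf (Low frequencies)}
Assume \eqref{stand}, and let $r$ be an integer with $3\le r\le s$. There is a real polynomial $\cE(U)$ such that:
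\\[1mm]
$(i)$ if $\|U\|_s\le\e$, then $\big|\cE(U)-\sum_{n\le X}n^{2s}J_n\big|\le4X\e^{5/2}$;
\\[1mm]
$(ii)$ along a solution of \eqref{WW} with $\|U(t)\|_s\le\e$,
\[
\Big|\frac\di{\di t}\cE(U(t))\Big|\le\e^2\big(\Gamma_r+\e^{(r-2)/2}+\e^{s/600}\big)\,.
\]
\end{proposition}

\begin{proof}
{\sc Step 1: norms.}
We use only the variables $u_j^\pm$ with $|j|\le X^3$. Let $z:=\Pi_{X^3}U$, and let $H=\sum_{p\ge2}H_p$ now denote the restriction of the Hamiltonian to $E_{X^3}$. We normalize the Poisson bracket so that $\dot P=\{P,H\}$ along the flow of $H$. All the monomials below have zero momentum.

For a homogeneous polynomial $P$, let $[P]$ be the sum of the moduli of its coefficients. Let $[P]_s$ be the same sum with each coefficient multiplied by $\prod_i|j_i|^{-s}$. If $P$ and $P'$ have degrees $p$ and $q$, then
\begin{equation}\label{bracket}
|P(z)|\le[P]_s\,\e^p\,,\qquad[\{P,P'\}]\le pq\,[P][P']\,,\qquad[\{P,P'\}]_s\le pq^{s+1}[P]_s[P']\,.
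\end{equation}
The first bound holds because $|u_j|\le\e|j|^{-s}$. For the other two, the bracket of two monomials is a sum of at most $pq$ terms, each obtained by contracting one index $j$. By zero momentum, $|j|$ is at most $q$ times the product of the moduli of the other indices of the second monomial.

There are at most $4X^3$ variables, and each coordinate vector has norm $|\cdot|_4$ at most $CX^{15}$. The Cauchy inequalities therefore give, for $p\ge3$,
\[
[H_p]\le(CX^{18})^p\le\Lambda^{p-2}\,,\qquad\Lambda:=CX^{54}=C\e^{-1/10}\,.
\]

\noindent{\sc Step 2: formal normal form.}
We construct real homogeneous polynomials $\chi_3,\dots,\chi_r$, with $\chi_q$ of degree $q$, and write $L_q:=\{\cdot,\chi_q\}$. Suppose that before step $q$ the component of degree $p$ of the Hamiltonian has norm $[\,\cdot\,]$ at most $\e^{1/3}A^{p-2}$, for all $3\le p\le r$. Initially this holds with $A=\Lambda\e^{-1/3}$.

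Choose $\chi_q$ so that $L_qH_2$ cancels the monomials of degree $q$ with $|\dv|\ge\e^{1/3}$. Then $[\chi_q]\le A^{q-2}$ and $[L_qH_2]\le\e^{1/3}A^{q-2}$. Apply $e^{L_q}$, which does not change the components of degree less than $q$. The new component of degree $p\le r$ is obtained from the old components of degree at least $3$, and from $L_qH_2$, by at most $p-3$ applications of $L_q$. By \eqref{bracket} its norm is at most
\[
2e\,r^{2(p-3)}\e^{1/3}A^{p-2}\le\e^{1/3}(6r^2A)^{p-2}\,.
\]
Thus the automorphism $\Phi:=e^{L_r}\cdots e^{L_3}$ of the Poisson algebra of formal power series satisfies
\[
\Phi H=H_2+Z_3+\dots+Z_r+(\text{degree}>r)\,,\qquad[\chi_q],\,[Z_q]\le A_*^{q-2}\,,\qquad A_*:=(6r^2)^r\Lambda\e^{-1/3}\,.
\]
Each $Z_q$ contains only monomials with $|\dv|<\e^{1/3}$. Since $r\le s$ and $s^{4s}\le\e^{-1/15}$, we have
\begin{equation}\label{Astar}
2r^{s+2}A_*\le s^{4s}\e^{-13/30}\le\e^{-1/2}\,.
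\end{equation}

Let $P$ be homogeneous of degree $p$, and let $p+d\le r$. The component of degree $p+d$ of $\Phi^{-1}P$ is a sum of at most $2^d$ iterated brackets, one for each partition of $d$. By \eqref{bracket} and \eqref{Astar}, each $L_q$ costs at most $(\e^{-1/2}/2)^{q-2}$. Hence
\begin{equation}\label{Phi}
[(\Phi^{-1}P)_{p+d}]\le\e^{-d/2}[P]\,,\qquad[(\Phi^{-1}P)_{p+d}]_s\le\e^{-d/2}[P]_s\,.
\end{equation}

\noindent{\sc Step 3: the modified energy.}
Let $\cE_2:=\sum_{n\le X}n^{2s}J_n$, so that $[\cE_2]_s\le2X$ and $[\cE_2]\le2X^{2s+1}$. Let $\cE=\sum_{p=2}^r\cE_p$ be the part of degree at most $r$ of $\Phi^{-1}\cE_2$. Item $(i)$ follows from \eqref{bracket} and \eqref{Phi}. Since $\{\cE_2,H_2\}=0$,
\begin{equation}\label{EH}
\{\cE,H\}=\Big(\Phi^{-1}\sum_{q=3}^r\{\cE_2,Z_q\}\Big)_{\text{degree}\le r}+\sum_{\substack{p\le r,\ q\ge3\\p+q-2>r}}\{\cE_p,H_q\}\,.
\end{equation}

A SAP monomial commutes with $\cE_2$. The bracket with $\cE_2$ multiplies any other monomial of degree $q$ by a number of modulus at most $qn_1^{2s}$. Zero momentum gives $n_1\le qn_2$, so the weight of the monomial is at most $q^sn_1^{-2s}\cP_3^{-s}$. Therefore
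\[
[\{\cE_2,Z_q\}]_s\le q^{s+1}\Gamma_rA_*^{q-2}\le\Gamma_r\e^{-(q-2)/2}\,.
\]
By \eqref{Phi}, the first term of \eqref{EH} is at most $2\Gamma_r\e^{5/2}$ at $z$.

For $q\ge3$ we have $q^{s+1}\Lambda^{q-2}\le(3^{s+1}\Lambda)^{q-2}\le\e^{-(q-2)/2}$. Hence $|\{\cE_p,H_q\}(z)|\le2Xr\,\e^{2+(p+q-4)/2}$. The second term of \eqref{EH} is thus at most $4Xr^2\e^{2+(r-1)/2}$.

Finally $\dot z=\Pi_{X^3}F(z)+\mathfrak e$, and $\Pi_{X^3}F$ is the Hamiltonian vector field of the restricted Hamiltonian. By Lemma \ref{tame}$(iii)$, the coordinates of $\mathfrak e$ are at most $C\e X^{3(6-s)}$. By \eqref{Phi},
\[
|\di\cE(z)[\mathfrak e]|\le C\e X^{3(6-s)}\sum_pp\,[\cE_p]\,\e^{p-1}\le C\e^2X^{19-s}\,.
\]
The sum of the three contributions is bounded as in $(ii)$, for $s\ge s_*$.
\end{proof}

To bound $\Gamma_r$ we need to control the two largest indices by the others. This is where the superlinear growth of the frequencies enters. From \eqref{freq} we have $\omega_n\le Cn^{3/2}$ and $\omega_{n+1}^2-\omega_n^2\ge3t_1\kappa n^2$. Hence $\omega_{n+1}-\omega_n\ge c\sqrt{n+1}$.

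\begin{lemma}\label{top}
Consider a monomial of degree $p\ge3$ with zero momentum, which is not SAP and satisfies $|\dv|<\omega_1$. Then there is a monomial which is not SAP, has the same divisor and a degree $p'\in[3,p]$, and whose indices satisfy $\prod_i|j_i'|\le Cp^4\cP_3(\vec\jmath)^7$.
\end{lemma}

\begin{proof}
Delete the factors $u_j^+u_j^-$ as long as there are any. The resulting monomial has zero momentum and the same divisor, and it is not SAP. Its degree is neither $0$ nor $1$. If its degree were $2$, it would be $u_j^\sigma u_{-j}^\sigma$, whose divisor has modulus $2\omega_{|j|}>\omega_1$. So $p'\ge3$, and $\cP_3$ has not increased.

Order its factors so that $|j_i'|=n_i$ is decreasing. Then $|\sigma_1\omega_{n_1}+\sigma_2\omega_{n_2}|\le Cpn_3^{3/2}$. If $\sigma_1=\sigma_2$ or $n_1\ne n_2$, the left hand side is at least $c\sqrt{n_1}$, and so $n_1\le Cp^2n_3^3$. Otherwise $\sigma_2=-\sigma_1$ and $j_2'=-j_1'$, and zero momentum gives $2n_1\le pn_3$. In both cases $n_1n_2\le Cp^4n_3^6$, which proves the lemma.
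\end{proof}

\section{Energy estimate and proof of Theorem \ref{main}}\label{sec:ee}

\begin{proposition}\label{ee}{\bf (Energy estimate)}
Let $(g,\tth,\gamma,\kappa)$ be arbitrary, assume \eqref{stand}, and let $3\le r\le s$. If a solution of \eqref{WW} satisfies $\|U\|_s\le\e$ between the times $0$ and $t$, then
\[
\|U(t)\|_s^2\le\|U(0)\|_s^2+\frac{\e^2}{10}+2|t|\,\e^2\big(\Gamma_r+\e^{(r-2)/2}+\e^{s/108000}\big)\,.
\]
\end{proposition}

\begin{proof}
By Propositions \ref{high}$(ii)$ and \ref{low}$(i)$, the function $\cE+\sum_{n>X}n^{2s}I_n$ differs from $\|U\|_s^2$ by at most $\e^2/20$. Its variation is bounded by Propositions \ref{high}$(i)$ and \ref{low}$(ii)$, since $X^{-s/200}=\e^{s/108000}$.
\end{proof}

\begin{lemma}\label{boot}{\bf (Bootstrap)}
Let $s\ge s_*$, $\e\le s^{-100s}$ and $\bar\e:=2\e$. Let $r$ be an integer with $5\le r\le s/54000$. Assume that $\Gamma_r\le\bar\e^{\,r/2}$, where $\Gamma_r$ is computed with $\bar\e$ in place of $\e$. Then any datum with $\|U_0\|_s\le\e$ generates a solution defined for $|t|\le\e^{-(r-4)/2}$, and $\|U(t)\|_s\le2\e$ for these times.
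\end{lemma}

\begin{proof}
Proposition \ref{ee} applies with $\bar\e$ in place of $\e$. As long as $\|U\|_s\le2\e$ and $|t|\le\e^{-(r-4)/2}$, it gives
\[
\|U(t)\|_s^2\le\e^2+\tfrac25\e^2+24\,\e^2|t|\,(2\e)^{(r-2)/2}\le\e^2\big(\tfrac75+12\cdot2^{r/2}\e\big)\le2\e^2\,.
\]
Thus the norm cannot reach $2\e$ on this time interval. By (F3) the solution extends to the whole interval.
\end{proof}

\begin{definition}\label{def:dioph}
Let $\tau\ge3$. We say that $\kappa$ is \emph{$\tau$-Diophantine} if there is $\upsilon\in(0,1)$ such that every monomial of degree $p\ge3$ which is not SAP satisfies
\begin{equation}\label{dioph}
|\dv|\ge\upsilon^p\prod_{i=1}^p(3|j_i|)^{-\tau p}\,.
\end{equation}
\end{definition}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $\cK$ be the set of the $\kappa$ which are not $\tau$-Diophantine for any $\tau\ge3$. By Theorem \ref{nonres} below, $\cK$ has Hausdorff dimension zero and almost every $\kappa$ is $3$-Diophantine.

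Let $\kappa$ be $\tau$-Diophantine and set $r:=\lfloor\sqrt{s/(14\tau)}\rfloor$. For $s\ge s_*$ we have $5\le r\le s/54000$. Consider a monomial which enters the definition of $\Gamma_r$, with $\bar\e=2\e$ in place of $\e$. By Lemma \ref{top} and \eqref{dioph},
\[
\bar\e^{\,1/3}>\upsilon^r\big(3^rCr^4\cP_3^7\big)^{-\tau r}\ge C^{-\tau r^2}\cP_3^{-7\tau r}\,.
\]
For $s\ge s_*$ we have $C^{\tau r^2}\le C^s\le\bar\e^{\,-1/12}$. Hence $\cP_3\ge\bar\e^{\,-1/(28\tau r)}$, and
\[
\Gamma_r\le\bar\e^{\,s/(28\tau r)}\le\bar\e^{\,r/2}\,.
\]
Lemma \ref{boot} gives the lifespan $\e^{-(r-4)/2}$. Since $2\sqrt{14}<8$, we have $(r-4)/2\ge\frac18\sqrt{s/\tau}$ for $s\ge s_*$. The theorem follows with $\theta=1/(8\sqrt\tau)$. For $\tau=3$ this number is larger than $1/14$.
\end{proof}

We end with the conditional statement announced in the introduction.

\begin{proposition}\label{cond}{\bf (Linear exponent, conditional)}
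Suppose that there are $\tau>0$ and constants $\upsilon_p>0$ such that $|\dv|\ge\upsilon_p\prod_i|j_i|^{-\tau}$ for every monomial of degree $p\ge3$ which is not SAP. Then there is $\theta>0$ such that the conclusion of Theorem \ref{main} holds with $T_\e=\e^{-\theta s}$, for all $s\ge s_*$ and all $\e$ sufficiently small depending on $s$.
\end{proposition}

\begin{proof}
Take $r:=\lfloor s/\max(14\tau,54000)\rfloor$. If $\e$ is small in terms of $r$, Lemma \ref{top} gives $\cP_3\ge\bar\e^{\,-1/(28\tau)}$ for the monomials which enter the definition of $\Gamma_r$. Hence $\Gamma_r\le\bar\e^{\,r/2}$, and Lemma \ref{boot} applies.
\end{proof}

\appendix
\section{Non-resonance conditions}\label{sec:nr}

We bound the derivatives of the divisors with respect to $\kappa$ from below, as is done for the mass parameter in \cite{Bam1,BG,FM}. The argument covers finite and infinite depth at once.

\begin{theorem}\label{nonres}{\bf (Non-resonance)}
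Let $g>0$, $\tth\in(0,+\infty]$, $\gamma\in\R$ and $\tau\ge3$. The set of the $\kappa>0$ which are not $\tau$-Diophantine has zero Hausdorff measure in dimension $2/(\tau-1)$.
\end{theorem}

\begin{proof}
Fix a compact interval $\mathcal I\subset(0,+\infty)$. In this proof the constants depend on $\mathcal I$ instead of $\kappa$. Consider a monomial of degree $p\ge3$ which is not SAP, and put $\cP:=\prod_i3|j_i|$. By \eqref{freq}, its divisor has the form
\[
f(\kappa)=c_0+\sum_{a=1}^dc_a\,\omega_{m_a}(\kappa)\,,\qquad1\le d\le p\,,\qquad c_1,\dots,c_d\in\Z\setminus\{0\}\,.
\]
Here $c_0$ does not depend on $\kappa$, and $m_1<\dots<m_d$ are among the $|j_i|$. We have
\[
\omega_m=(t_mm^3)^{1/2}(\kappa+y_m)^{1/2}\,,\qquad y_m:=\frac g{m^2}+\frac{\gamma^2t_m}{4m^3}\,.
\]
Both terms of $y_m$ are non-increasing in $m$, so $y_{m_1}-y_{m_a}\ge gm_a^{-3}$ for $a\ge2$.

\smallskip
\noindent{\sc Step 1: transversality.}
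Let $x_a:=(\kappa+y_{m_a})^{-1}$. Then $c\le x_a\le C$, and $|x_1-x_a|\ge cm_a^{-3}$ for $a\ge2$. For $l\ge1$,
\[
f^{(l)}=\alpha_l\sum_ac_a\omega_{m_a}x_a^l\,,\qquad\alpha_l:=\tfrac12\big(\tfrac12-1\big)\cdots\big(\tfrac12-l+1\big)\,,\qquad|\alpha_l|\ge\tfrac14\,.
\]
Write $x\prod_{a\ge2}(x-x_a)=\sum_{l=1}^d\pi_lx^l$, so that $\sum_l|\pi_l|\le C^d$. Then
\[
\sum_{l=1}^d\frac{\pi_l}{\alpha_l}f^{(l)}=c_1\omega_{m_1}x_1\prod_{a\ge2}(x_1-x_a)\,.
\]
At every point of $\mathcal I$ we therefore have
\begin{equation}\label{transv}
\max_{1\le l\le d}|f^{(l)}|\ge\varrho:=C^{-p}\cP^{-3}\,.
\end{equation}

\noindent{\sc Step 2: sublevel sets.}
For $l\ge1$, the function $f^{(l)}$ is a non-trivial linear combination of the $d$ functions $(\kappa+y_{m_a})^{1/2-l}$. It is thus the Laplace transform of $t^{l-3/2}\sum_ac_a'e^{-y_{m_a}t}$, for suitable $c_a'\neq0$. This exponential sum changes sign at most $d-1$ times. A Laplace transform has no more zeros than the function has changes of sign \cite[Part V, Chapter 1]{PS}. So $f^{(l)}$ has at most $d-1$ zeros. By Rolle's theorem, each of $f,f',\dots,f^{(d)}$ takes any given value at most $d$ times.

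Let $0<\lambda\le\varrho$. The points where $|f|=\lambda$, or where $|f^{(l)}|=\varrho$ for some $1\le l\le d$, cut $\mathcal I$ into at most $2d(d+1)+1\le3p^2$ intervals. Let $\mathcal I'$ be one of them on which $|f|\le\lambda$. By \eqref{transv} there is $l\le d$ such that $|f^{(l)}|\ge\varrho$ on all of $\mathcal I'$. The $l$-th finite difference of $f$ with step $|\mathcal I'|/l$ gives $\varrho(|\mathcal I'|/l)^l\le2^l\lambda$. Hence
\[
|\mathcal I'|\le2p\,(\lambda/\varrho)^{1/p}\,.
\]

\noindent{\sc Step 3: summation.}
Take $\lambda=\upsilon^p\cP^{-\tau p}$ with $\upsilon$ small. Since $p\ge3$, the set of the $\kappa\in\mathcal I$ for which our monomial violates \eqref{dioph} is covered by $3p^2$ intervals of length at most $Cp\,\upsilon\,\cP^{1-\tau}$. Let $\alpha:=2/(\tau-1)\le1$. The sum of the $\alpha$-th powers of these lengths, over all the monomials, is at most
\[
C\upsilon^\alpha\sum_{p\ge3}p^3\sum_{\vec\jmath,\vec\sigma}\cP^{-2}=C\upsilon^\alpha\sum_{p\ge3}p^3\Big(\frac{2\pi^2}{27}\Big)^p\le C\upsilon^\alpha\,,
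\]
because $2\pi^2<27$. A value $\kappa\in\mathcal I$ which is not $\tau$-Diophantine belongs to this covering for every $\upsilon$. Letting $\upsilon\to0$ proves the theorem.
\end{proof}

\end{document}
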